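# Locality sets the limit of collective enhancement in finite-time thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective coupling to a heat bath can multiply the jump rate of a symmetric quantum system by as much as its degeneracy, which has been proposed as a route to Carnot efficiency at finite power. However, this limit is generally attained by many-body jump operators, and it does not tell how much of the enhancement an engine can use. Here, we first replace the degeneracy bound by a tighter one, which is exact for permutation-invariant two-level systems with $q$-body couplings. We then bound the jump rates and the power of any Markovian engine by the non-unitality of its dynamics. For extensive few-body Hamiltonians and regular baths, we prove that the power divided by the distance from the Carnot efficiency grows at most as $N^{2q-1}$, and we construct an engine that attains this scaling. If the coupling is also extensive, as in superradiance, the bound is linear in $N$, so that Carnot efficiency at finite power per particle is impossible.

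---

***Introduction.—*** Particles that share an environment can exchange energy with it much faster than independent ones. The standard example is superradiance, in which $N$ emitters decay at a rate of order $N^2$ [1]. Such rates matter in finite-time thermodynamics because they control the trade-off between the power $P$ and the efficiency $\eta$ of heat engines [2,3]. In classical engines with local interactions the rate is $O(N)$, and $P/N$ must vanish as $\eta$ approaches the Carnot value $\eta_{\rm Car}$ [2]. Coherence between degenerate levels can remove this restriction [3].

Funo and Tajima traced this effect to symmetry [4]. They showed that the degeneracy limits the enhancement of the average jump rate, and that symmetric states and jump operators reach the limit. For $N$ two-level systems the limit is exponential, and their optimal jump operator contains terms acting on order $N$ particles. Its three-body truncation gives $P/(\eta_{\rm Car}-\eta)\sim N^3$. Toma *et al.* recently obtained $N^q$ from $q$-body collective jumps and proposed a circuit that emulates them [5].

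The known upper bounds lie well above these constructions. For extensive Hamiltonians and couplings, Kamimura *et al.* bounded the heat current by $O(N^3)$, and by $O(N^2)$ when the energy per jump is bounded [6]. Trade-off relations based on the mobility [7,8] have coefficients that can also be of order $N^2$. Specific models behave in both ways. The collective gain saturates for noninteracting spins [9], whereas interacting spins with filtered baths reach $N^2$ [10,11]. To our knowledge, the optimal scaling for few-body couplings has not been determined, and the classical no-go theorem has no counterpart that allows for collective jumps.

In this Letter, we resolve both points within the master-equation framework of Ref. [4]. We first sharpen the degeneracy bound for all states [Eq. (5)]. We then show that the jump rates in an engine are fixed by commutators of the jump operators, in which the terms responsible for superradiance cancel. This yields our main result, Eqs. (15) and (16), which holds for arbitrary states and driving protocols. Explicit engines show that its scaling is optimal and that a condition on the bath is necessary (see Table I).

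| Setting | Norm estimate | Engines of Refs. [4,5] | This Letter |
|---|---|---|---|
| One-body collective coupling | $O(N^2)$ | $N$ | $\Theta(N)$ |
| Three-body coupling | $O(N^6)$ | $N^3$ | $\Theta(N^5)$ |
| $q$-body coupling | $O(N^{2q})$ | $N^q$ | $\Theta(N^{2q-1})$ |

**Table I.** Scaling of $P/[\eta(\eta_{\rm Car}-\eta)]$ for extensive few-body Hamiltonians, regular baths, and coupling terms of order one. The last column has matching upper and lower bounds.

***Setup.—*** We consider a finite-dimensional system with Hamiltonian $H=\sum_k\epsilon_k\Pi_k$, coupled to a bath at inverse temperature $\beta$ through Hermitian operators $S_a$. As in Ref. [4], the dynamics is given by [12] ($\hbar=k_B=1$)

$$\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\sum_{a,\omega}\gamma_a(\omega)\mathcal D[L_{a,\omega}]\rho. \tag{1}$$

Here, $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $L_{a,\omega}=\sum_{\epsilon_k-\epsilon_l=\omega}\Pi_lS_a\Pi_k=L_{a,-\omega}^\dagger$. The rates obey detailed balance, $\gamma_a(-\omega)=e^{-\beta\omega}\gamma_a(\omega)$. The average jump rate is

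$$A_\omega=\mathrm{Tr}[X_\omega\rho],\qquad X_\omega=\sum_a\gamma_a(\omega)L_{a,\omega}^\dagger L_{a,\omega}. \tag{2}$$

The heat current into the system is $J=-\sum_\omega\omega A_\omega$, and the entropy production rate is $\dot\sigma=-\mathrm{Tr}[(\mathcal L\rho)\ln\rho]-\beta J$. They satisfy [3]

$$2J^2\le\dot\sigma\sum_\omega\omega^2A_\omega . \tag{3}$$

The main result of Ref. [4] is

$$A_\omega\le\sum_kp_k\,\mathcal N_k\,c_k, \tag{4}$$

where $p_k=\mathrm{Tr}[\Pi_k\rho]$, $\mathcal N_k=\mathrm{Tr}\,\Pi_k$ is the degeneracy, and $c_k=\mathrm{Tr}[\Pi_kX_\omega]/\mathcal N_k$ is the rate without enhancement.

***Maximum enhancement with few-body couplings.—*** In this section only, we adopt the symmetry assumptions of Ref. [4]. Namely, $H$ commutes with a representation $V_g$ of a finite group, and $\mathcal L$ is covariant under it. Each eigenspace has a local basis, whose elements are mapped to $\Pi_k/\mathcal N_k$ by averaging over the group.

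Let $D_{k,\omega}$ be the largest number of local basis states of level $k$ that a single $L_{a,\omega}$ connects to the same final basis state. We show in Appendix A that, for every $\rho$ and $\omega\neq0$,

$$A_\omega\le\sum_kp_k\,D_{k,\omega}\,c_k . \tag{5}$$

Because $D_{k,\omega}\le\mathcal N_k$, this implies Eq. (4).

Consider $N$ permutation-invariant two-level systems with splitting $\omega_0$, and let $k$ count the excitations. If each term of $S_a$ acts on at most $q$ sites, then

$$D_{k,\omega_0}\le\sum_{m=0}^{\lfloor(q-1)/2\rfloor}\binom{N-k+1}{m+1}\binom{k-1}{m}=O(N^q). \tag{6}$$

The truncated jump operators of Ref. [4], acting on Dicke states, attain this value for every $N$, $k$ and $q$. Therefore, Eq. (6) is the exact maximum of $A_{\omega_0}/c_k$ for $q$-body couplings, in place of $\mathcal N_k=\binom Nk$.

Equation (5) is saturated even by states that an engine cannot sustain. We next determine which part of the enhancement is usable.

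***Sum rule for the jump rates.—*** We introduce the spectral density $\Gamma_a(\omega)=\gamma_a(\omega)-\gamma_a(-\omega)$ and the non-unitality

$$K=\mathrm{Tr}[\rho\,\mathcal L(I)]=\sum_{a,\,\omega>0}\Gamma_a(\omega)\,\mathrm{Tr}\big(\rho\,[L_{a,\omega},L_{a,\omega}^\dagger]\big). \tag{7}$$

Non-unitality is known as a quantum analog of phase-space contraction [13], and it has been used to bound the mean heat and the entropy change [14,15].

Detailed balance gives $K=\sum_\omega(e^{-\beta\omega}-1)A_\omega$. We thus obtain the sum rule

$$\sum_\omega\Phi(\beta\omega)A_\omega=K-\beta J,\qquad\Phi(x)=e^{-x}-1+x, \tag{8}$$

where $\Phi(x)>0$ for $x\ne0$. Jump rates far above $K$ are therefore possible only while the system releases heat.

In Appendix B, we derive the corresponding trade-off relation

$$(\beta J)^2\le\dot\sigma\,(K-\beta J). \tag{9}$$

Its advantage over Eq. (3) is that $K$ contains only commutators. For the superradiant jump operator $L=\sum_i\sigma_i^-$, the mean of $L^\dagger L$ can be of order $N^2$, whereas $\|[L,L^\dagger]\|=N$. In an interacting system, however, the operators $L_{a,\omega}$ are nonlocal, and this cancellation has to be established by other means.

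***No superextensive enhancement.—*** We now consider $N$ sites and impose the following conditions. All constants are independent of $N$.

- *Extensive few-body Hamiltonian.* We write $H=\sum_Xh_X$, where $h_X$ is Hermitian and acts on a set $X$ of at most $r$ sites. We require
$$\sum_{X\ni i}\|h_X\|\le h\quad\text{for all }i. \tag{10}$$
No geometry is assumed, so that mean-field interactions are included.

- *Few-body coupling.* We write $S_a=\sum_Xs_{a,X}$ with $|X|\le q$, and define
$$\lambda_{a,i}=\sum_{X\ni i}\|s_{a,X}\|,\qquad\Lambda=\sum_{a,i}\lambda_{a,i}^2 . \tag{11}$$

- *Regular bath.* For an odd integer $\nu\ge1$ and even functions $f_a$, we have
$$\Gamma_a(\omega)=\omega^\nu f_a(\omega),\qquad0<f_a\le f_0,\qquad\Big|\ln\frac{f_a(\omega)}{f_a(\omega')}\Big|\le\ell|\omega-\omega'|. \tag{12}$$
This covers Ohmic baths with no cutoff or with a Drude or exponential cutoff, Lorentzian resonances, and cubic spectra with an exponential cutoff. It also covers the rates $\gamma(\omega)\propto(1+e^{-\beta\omega})^{-1}$ used in Ref. [4].

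In Appendix C, we prove that for every $R>1$ there is a constant $C$, depending only on $R,q,r,h,\nu,f_0$ and $\ell$, such that

$$K\le C\Lambda+\frac{R-1}{4}\,\dot\sigma \tag{13}$$

for every state. For a strictly Ohmic bath, $\Gamma_a=\kappa\omega$, we can take $R=1$ and $C=4\kappa h(q+r)$.

In Eq. (11), the couplings of different sites are squared before they are added. In particular, the collective coupling $S=\sum_i\sigma_i^x$ has $\Lambda=N$, the same value as $N$ separate baths. For an Ohmic bath, Eqs. (8) and (13) then give $\beta J\le CN$ in every state. The $N^2$ scaling allowed by Ref. [6] can thus occur only in emission.

***Application to heat engines.—*** Let the system be driven periodically with period $\tau$, with $\rho(\tau)=\rho(0)$. Each of two baths, with $\beta_H<\beta_C$, contributes a dissipator of the form (1) for the instantaneous Hamiltonian. The contacts may alternate or overlap. We denote the absorbed and released heats by $Q_H>0$ and $Q_C<Q_H$, and set $P=(Q_H-Q_C)/\tau$, $\eta=1-Q_C/Q_H$ and $\eta_{\rm Car}=1-\beta_H/\beta_C$. An overline denotes the cycle average.

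Equation (9) alone gives (Appendix D)

$$P\le\frac{\bar K_H}{\beta_H}\,\frac{\eta(\eta_{\rm Car}-\eta)}{1-\eta}. \tag{14}$$

The right-hand side is the power of an endoreversible engine [16] with hot-side thermal conductance $\bar K_H$ and a perfect cold contact. Endoreversible behavior is also known for underdamped Brownian engines [17]. Equation (14) holds for any dynamics of the form (1), and its prefactor cannot be reduced (Appendix E).

We now state the main result. Suppose that Eqs. (10)–(12) hold for the hot bath whenever it is attached. Let $\Lambda$ be the largest value during the cycle, and let $C$ be the constant in Eq. (13) for $R=1+4(1-\eta_{\rm Car})/\eta_{\rm Car}$. Then, every engine cycle satisfies

$$\sum_\omega\Phi(\beta_H\omega)\,\bar A^H_\omega\le C\Lambda, \tag{15}$$

$$P\le\frac{\beta_C}{\beta_H^2}\,C\Lambda\;\eta(\eta_{\rm Car}-\eta). \tag{16}$$

No symmetry is assumed, and the degeneracy does not appear. The state may be entangled, the driving may be arbitrarily fast, and any unitary may be applied while the hot bath is detached. If the cold bath obeys the same conditions, Eq. (15) also holds for it, with an extra factor $(\beta_C/\beta_H)^2$ on the right.

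When the coupling is extensive, $\sum_a\lambda_{a,i}^2=O(1)$, Eq. (16) becomes

$$P/N\le O(1)\,(\eta_{\rm Car}-\eta). \tag{17}$$

The classical no-go theorem [2] therefore extends to interacting quantum engines with fully collective jumps.

Near the Carnot efficiency, the spectral density need not even be continuous. If it lies within a constant factor of one satisfying Eq. (12), then Eq. (13) holds for some finite $R$. Equations (15)–(17) then hold whenever $(R-1)(\eta_{\rm Car}-\eta)\le4(1-\eta_{\rm Car})$.

***Example 1: optimal $q$-body engine.—*** Suppose that each bath couples through one operator with $\|s_X\|\le1$. Then $\lambda_i=O(N^{q-1})$, and Eq. (16) gives $P/[\eta(\eta_{\rm Car}-\eta)]=O(N^{2q-1})$.

To attain this scaling, we take $N\ge q$ two-level systems with $H=\omega\sum_in_i$, where $n_i=\sigma_i^+\sigma_i^-$, and

$$S=\sum_{|X|=q}\big(|W_X\rangle\langle0_X|+|0_X\rangle\langle W_X|\big),\qquad|W_X\rangle=\frac1{\sqrt q}\sum_{i\in X}\sigma_i^+|0_X\rangle . \tag{18}$$

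Here, $|0_X\rangle$ is the ground state of the sites in $X$. Every term has unit norm, so that $\Lambda=N\binom{N-1}{q-1}^2$.

We run a fast Otto cycle with two fixed regular baths and frequencies $\omega_H$ and $\omega_C=(1-\eta)\omega_H$. Appendix E shows that, for every $0<\eta<\eta_{\rm Car}$,

$$P\ge\frac{c}{q}\,\Lambda\;\eta(\eta_{\rm Car}-\eta), \tag{19}$$

with $c>0$ independent of $N$, $q$ and $\eta$. The optimal exponent is therefore exactly $2q-1$.

For $q=3$ and $\eta_{\rm Car}-\eta\propto1/N$, we obtain $P\sim N^4$. The three-body engine of Ref. [4], whose coupling terms also have unit norm, gives $P\sim N^2$. The gain arises because all $\binom{N-1}{q-1}$ terms that excite a given site add in phase, which increases $c_k$ itself.

***Example 2: bath with a band edge.—*** Finally, we show that a condition on the bath cannot be avoided. Following the idea of superabsorption [10,11], we take even $N$, $S=\sum_i\sigma_i^x$, and $H=\omega H_0$ with

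$$H_0=\frac12\sum_in_i+\frac1N\sum_{i<j}n_in_j . \tag{20}$$

This model satisfies Eq. (10) and has $\Lambda=N$. For $b=H,C$, let $\Gamma_b(\omega)$ vanish for $0<\omega<\omega_b$ and equal a positive constant for $\omega\ge\omega_b$. The band edge then stops the decay at half filling, and the same Otto cycle gives

$$P\ge\frac c4\,N^2\,\eta(\eta_{\rm Car}-\eta). \tag{21}$$

Equation (17) thus fails when the spectral density is allowed to have a gap.

***Conclusion.—*** We have replaced the degeneracy bound on the average jump rate by one that is exact for few-body couplings of permutation-invariant two-level systems. We have also shown that the rates available to a heat engine are limited by the sum of the squared local couplings. This fixes the optimal power-efficiency scaling at $N^{2q-1}$ and excludes any superextensive advantage for extensive couplings. An engine that approaches the Carnot efficiency at finite power per particle must have $\Lambda/N\to\infty$, or violate one of the three conditions above.

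These results concern the master equation (1). As in Ref. [4], a microscopic realization of the examples needs an overall coupling weak enough for that equation to apply. The constant $C$ can be large for baths with narrow spectral features, and we have not optimized it. It remains open whether Eq. (17) holds beyond the Born–Markov–secular approximation.

## Appendix A: Derivation of Eqs. (5) and (6)

Covariance of $\mathcal L$ implies $[X_\omega,V_g]=0$ for $\omega\ne0$ [4]. Averaging over the group then gives $\langle\alpha|X_\omega|\alpha\rangle=c_k$ for every local basis state $|\alpha\rangle$ of level $k$.

For a normalized state $|\psi\rangle=\sum_\alpha\psi_\alpha|\alpha\rangle$ of that level, we apply the Cauchy–Schwarz inequality to each row of $L_{a,\omega}$:

$$\langle\psi|X_\omega|\psi\rangle=\sum_{a,\alpha'}\gamma_a(\omega)\Big|\sum_\alpha\langle\alpha'|L_{a,\omega}|\alpha\rangle\psi_\alpha\Big|^2\le D_{k,\omega}\sum_\alpha|\psi_\alpha|^2\langle\alpha|X_\omega|\alpha\rangle=D_{k,\omega}c_k .$$

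Because $[X_\omega,\Pi_k]=0$, Eq. (5) follows by linearity.

For two-level systems, the local basis consists of the excitation patterns. A $q$-body operator connects only patterns that differ on at most $q$ sites. A given pattern with $k-1$ excitations differs on exactly $2m+1$ sites from $\binom{N-k+1}{m+1}\binom{k-1}m$ patterns with $k$ excitations. This proves Eq. (6).

Let $D$ be the sum in Eq. (6). The truncated operator of Ref. [4] has matrix element one on every allowed pair. It therefore has $c_k=\gamma D\,\mathcal N_{k-1}/\mathcal N_k$, while the Dicke state gives $A_{\omega_0}=\gamma D^2\mathcal N_{k-1}/\mathcal N_k=Dc_k$.

## Appendix B: Derivation of Eq. (9)

We take $\rho=\sum_m\pi_m|m\rangle\langle m|$ to have full rank. Singular states are treated in Appendix D. For each pair $\mu=(a,\omega)$ with $\omega>0$, we write $x=\beta\omega$ and $L=L_{a,\omega}$, and define

$$A^\downarrow=\gamma_a(\omega)\mathrm{Tr}[L^\dagger L\rho],\qquad A^\uparrow=\gamma_a(-\omega)\mathrm{Tr}[LL^\dagger\rho].$$

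The contributions of this pair to $J$ and $K$ are

$$\beta J_\mu=x(A^\uparrow-A^\downarrow),\qquad K_\mu=(e^x-1)A^\uparrow+(e^{-x}-1)A^\downarrow .$$

Its contribution to $\dot\sigma$ is $\sum_{m,n}(y_{mn}-z_{mn})\ln(y_{mn}/z_{mn})$, where

$$y_{mn}=\gamma_a(\omega)|\langle n|L|m\rangle|^2\pi_m,\qquad z_{mn}=\gamma_a(-\omega)|\langle n|L|m\rangle|^2\pi_n .$$

The $\omega=0$ jumps contribute a nonnegative amount. The log-sum inequality therefore gives

$$\dot\sigma\ge\sum_\mu\sigma_\mu,\qquad\sigma_\mu=(A^\uparrow-A^\downarrow)\ln(A^\uparrow/A^\downarrow). \tag{B1}$$

As in Ref. [7], the ratio of the squared current to the dissipation is a logarithmic mean:

$$(\beta J_\mu)^2=\sigma_\mu\,x^2\int_0^1(A^\uparrow)^u(A^\downarrow)^{1-u}\,du .$$

We bound the integrand with the weighted arithmetic-geometric mean inequality,

$$(A^\uparrow)^u(A^\downarrow)^{1-u}\le u\,e^{(1-u)x}A^\uparrow+(1-u)\,e^{-ux}A^\downarrow .$$

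Since $x^2\int_0^1ue^{(1-u)x}du=\Phi(-x)$ and $x^2\int_0^1(1-u)e^{-ux}du=\Phi(x)$, we find

$$(\beta J_\mu)^2\le\sigma_\mu\big[\Phi(-x)A^\uparrow+\Phi(x)A^\downarrow\big]=\sigma_\mu(K_\mu-\beta J_\mu). \tag{B2}$$

Summing over $\mu$ with the Cauchy–Schwarz inequality and using Eq. (B1) proves Eq. (9).

We also need a consequence of Eq. (B2). For $\sigma_\mu>0$, it gives

$$K_\mu\ge\beta J_\mu+\frac{(\beta J_\mu)^2}{\sigma_\mu}\ge-\frac{\sigma_\mu}4 . \tag{B3}$$

If $\sigma_\mu=0$, then $J_\mu=0$ and $K_\mu\ge0$, so that $K_\mu\ge-\sigma_\mu/4$ in all cases.

## Appendix C: Derivation of Eq. (13)

We combine a Lieb–Robinson argument with a Gaussian filter, both standard tools [18]. The new step is the use of Eq. (B3), which lets us replace the true spectral density by a filtered one. We fix $a$ and omit this label until the last step. We write $|\cdot|$ for the Euclidean norm over sites, and $O(t)=e^{iHt}Oe^{-iHt}$ for the evolution under the frozen Hamiltonian.

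**1. Growth of commutators.** Let $d_i(O)=\sup_u\|[O,u]\|$, where $u$ runs over unitaries on site $i$. Let $E_i$ be the Haar average of $uOu^\dagger$ over these unitaries. Then $\|O-E_iO\|\le d_i(O)$, and telescoping gives $\|O-\prod_{i\in X}E_iO\|\le\sum_{i\in X}d_i(O)$. Because $\prod_{i\in X}E_iO$ commutes with every operator $B_X$ supported on $X$, we have

$$\|[O,B_X]\|\le2\|B_X\|\sum_{i\in X}d_i(O). \tag{C1}$$

We define $H_i=\sum_{X\ni i}h_X$ and $M_{ij}=\sum_{X\ni i,j}\|h_X\|$. The matrix $M$ is symmetric and nonnegative with row sums at most $rh$, so that $\|M\|\le rh$.

Since $H-H_i$ commutes with $u$, the operator $Y=[O(t),u]$ obeys

$$\dot Y=i[H-H_i,Y]+i\big[[H_i,O(t)],u\big].$$

The first term preserves the norm. Applying Eq. (C1) to the second gives, for $t\ge0$,

$$d_i(O(t))\le d_i(O)+4\int_0^tdt'\sum_jM_{ij}\,d_j(O(t')).$$

Negative times are treated in the same way. Grönwall's inequality then yields

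$$|d(O(t))|\le e^{v|t|}\,|d(O)|,\qquad v=4rh. \tag{C2}$$

Next, let $S^{(0)}=S$ and $S^{(n+1)}=[H,S^{(n)}]$. Only overlapping terms contribute to each commutator, so that $S^{(n)}$ is a sum of terms on at most $q+nr$ sites. We define its local strengths $\lambda_i^{(n)}$ as in Eq. (11).

A term $[h_X,s^{(n)}_Z]$ involves site $i$ only if $i\in Z$ or $i\in X$. These two cases give

$$\lambda_i^{(n+1)}\le2(q+nr)h\,\lambda_i^{(n)}+2\sum_jM_{ij}\lambda_j^{(n)} .$$

Hence $|\lambda^{(n)}|\le b_n|\lambda|$, with $b_n=\prod_{m=1}^n2h(q+mr)$. Using $d_i(S^{(n)})\le2\lambda_i^{(n)}$ together with Eqs. (C1) and (C2), we obtain

$$\|[S^{(n)}(t),S]\|\le2\sum_i\lambda_i\,d_i(S^{(n)}(t))\le4b_n\,e^{v|t|}\,|\lambda|^2 . \tag{C3}$$

**2. Frequency representation.** The function $\chi(\omega)=\mathrm{Tr}(\rho[L_\omega,L_\omega^\dagger])$ is real and odd. We set $\rho_{\rm d}=\sum_k\Pi_k\rho\Pi_k$. Since $S^{(n)}(t)=\sum_\omega(-\omega)^ne^{-i\omega t}L_\omega$, we have

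$$F_n(t):=\sum_\omega\omega^ne^{-i\omega t}\chi(\omega)=(-1)^n\,\mathrm{Tr}\big(\rho_{\rm d}[S^{(n)}(t),S]\big).$$

Equation (C3) therefore gives

$$|F_n(t)|\le4b_ne^{v|t|}|\lambda|^2 . \tag{C4}$$

For an Ohmic bath, this channel contributes $\kappa F_1(0)/2\le4\kappa h(q+r)|\lambda|^2$ to $K$. Summing over $a$ proves the Ohmic statement below Eq. (13).

**3. Filtered spectral density.** Let $\varphi$ be the centered Gaussian density of variance $\delta^2$, and let $m_\pm=\int e^{\pm\ell|\omega|}\varphi(\omega)d\omega$. Because $m_\pm\to1$ as $\delta\to0$, we can fix $\delta>0$ such that $m_+/m_-\le R$.

Equation (12) gives $m_-f\le f*\varphi\le m_+f$. The function $\tilde\Gamma(\omega)=\omega^\nu(f*\varphi)(\omega)/m_-$ thus satisfies

$$\Gamma(\omega)\le\tilde\Gamma(\omega)\le R\,\Gamma(\omega)\qquad(\omega>0). \tag{C5}$$

Since $\omega^\nu\chi(\omega)$ and $f*\varphi$ are even, we can write

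$$\sum_{\omega>0}\tilde\Gamma(\omega)\chi(\omega)=\frac1{2m_-}\int f(\omega')\Psi(\omega')\,d\omega',$$

where

$$\Psi(\omega')=\sum_\omega\omega^\nu\chi(\omega)\varphi(\omega'-\omega)=\frac1{2\pi}\int e^{i\omega't}U(t)\,dt,\qquad U(t)=e^{-\delta^2t^2/2}F_\nu(t).$$

The Cauchy–Schwarz inequality with weight $\delta^2+\omega'^2$, followed by Plancherel's theorem, gives

$$\Big(\int|\Psi|\,d\omega'\Big)^2\le\frac1{2\delta}\int\big(\delta^2|U|^2+|\dot U|^2\big)dt .$$

Using $\dot F_\nu=-iF_{\nu+1}$ and Eq. (C4), we obtain

$$\sum_{\omega>0}\tilde\Gamma(\omega)\chi(\omega)\le C|\lambda|^2, \tag{C6}$$

with the finite constant

$$C=\frac{2f_0}{m_-}\left\{\frac1{2\delta}\int\Big[\delta^2b_\nu^2+\big(b_{\nu+1}+\delta^2|t|\,b_\nu\big)^2\Big]e^{2v|t|-\delta^2t^2}dt\right\}^{1/2}.$$

**4. Removing the filter.** For $\mu=(a,\omega)$, let $\theta_\mu=\tilde\Gamma_a(\omega)/\Gamma_a(\omega)$, which lies in $[1,R]$ by Eq. (C5). Equation (B3) gives

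$$K_\mu=\theta_\mu K_\mu-(\theta_\mu-1)K_\mu\le\tilde\Gamma_a(\omega)\chi_a(\omega)+\frac{R-1}4\sigma_\mu .$$

Summing over $\mu$ and using Eqs. (C6) and (B1) proves Eq. (13).

This last step uses only Eq. (C5). Suppose that $\Gamma_a\le\Gamma_a'\le R_0\Gamma_a$ for $\omega>0$, with regular $\Gamma'_a$. We may then filter $\Gamma_a'$ instead, and Eq. (13) holds with $R$ replaced by $R_0R$.

## Appendix D: Derivation of Eqs. (14)–(16)

The total entropy production is $\Sigma=\Delta S_{\rm sys}-\beta_HQ_H+\beta_CQ_C$, where $\Delta S_{\rm sys}$ is the change of the von Neumann entropy. It is the time integral of $\dot\sigma_H+\dot\sigma_C$, and both rates are nonnegative. We integrate Eq. (9), using the Cauchy–Schwarz inequality, and Eq. (13) to obtain

$$(\beta_HQ_H)^2\le\Sigma\,(\tau\bar K_H-\beta_HQ_H),\qquad\tau\bar K_H\le\tau C\Lambda+\frac{R-1}4\Sigma . \tag{D1}$$

A full-rank state keeps full rank for finite times, and all terms in Eq. (D1) are continuous in $\rho(0)$. These inequalities therefore extend to singular initial states.

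For a cycle, $\Delta S_{\rm sys}=0$. We define

$$y=\frac{\beta_HQ_H}\tau,\qquad\xi=\frac{\eta_{\rm Car}-\eta}{1-\eta_{\rm Car}},$$

so that $\Sigma=\tau\xi y$ and $P=\eta y/\beta_H$. Equation (D1) becomes

$$y\le\xi(\bar K_H-y),\qquad\bar K_H\le C\Lambda+\frac{(R-1)\xi}4\,y . \tag{D2}$$

The first inequality, together with $1+\xi=(1-\eta)/(1-\eta_{\rm Car})$, is Eq. (14).

Whenever $(R-1)\xi\le4$, the second inequality gives $\bar K_H-y\le C\Lambda$. By Eq. (8), this is Eq. (15). Inserting it into the first inequality gives $y\le\xi C\Lambda$, which is Eq. (16). The choice $R=1+4(1-\eta_{\rm Car})/\eta_{\rm Car}$ ensures $(R-1)\xi\le4$ for all $\eta>0$.

For the cold bath, we have $\beta_CQ_C/\tau=(1+\xi)y$. Equations (8) and (13) then yield

$$\sum_\omega\Phi(\beta_C\omega)\bar A^C_\omega=\bar K_C+(1+\xi)y\le C\Lambda+(2+\xi)y\le(1+\xi)^2C\Lambda,$$

and $1+\xi\le\beta_C/\beta_H$.

## Appendix E: Details on the Otto engines

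In both examples, $H=\omega H_0$, where $H_0$ is an increasing function of the excitation number $k$, with spacings $e_k$ between levels $k-1$ and $k$. The lowering part of $S$ and its adjoint connect the Dicke states with $k$ and $k-1$ excitations, with squared matrix element $w_k$. A mixture of Dicke states therefore evolves as a birth–death chain.

In Example 1, a given site is excited by $\binom{N-k}{q-1}$ terms of Eq. (18) when $k-1$ other sites are already excited. Hence

$$e_k=1,\qquad w_k=\frac1q\,k(N-k+1)\binom{N-k}{q-1}^2 .$$

The chain runs from $k_0=0$ to $N-q+1$, and $w_1=\Lambda/q$.

In Example 2, we have $e_k=\frac12+(k-1)/N$ and $w_k=k(N-k+1)$. The band edges forbid all transitions with $e_k<1$. The levels from $k_0=N/2$ to $N$ thus form a closed chain, with $w_{k_0+1}\ge N^2/4$.

In both cases, $e_{k_0+1}=1$ and $e_k\ge1$ along the chain.

The engine spends a time $\tau/2$ with each bath $b=H,C$ at frequency $\omega_b$, and the frequency is switched instantaneously. The heats are $\omega_H$ and $\omega_C$ times the same change of $\langle H_0\rangle$, so that $\eta=1-\omega_C/\omega_H$. We write $x_b=\beta_b\omega_b$ and $\gamma_{b,k}=\gamma_b(\omega_be_k)$, and note that

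$$x_C-x_H=\beta_C\omega_H(\eta_{\rm Car}-\eta)>0.$$

We use the fast-cycle limit, as in Ref. [19]. Let $W_b$ be the rate matrices of the chain. The periodic distribution satisfies $e^{\tau W_C/2}e^{\tau W_H/2}p=p$, and hence $[W_H+W_C+O(\tau)]p=0$. The chain is finite and irreducible, so that $p$ converges for $\tau\to0$ to the distribution with

$$\frac{p_k}{p_{k-1}}=\frac{\gamma_{H,k}e^{-x_He_k}+\gamma_{C,k}e^{-x_Ce_k}}{\gamma_{H,k}+\gamma_{C,k}}\le e^{-x_H}.$$

In particular, $p_{k_0}\ge1-e^{-x_H}$. Summing the net upward fluxes caused by the hot bath, we find

$$\lim_{\tau\to0}P=\frac{\eta\omega_H}2\sum_{k>k_0}e_kw_kp_{k-1}\frac{\gamma_{H,k}\gamma_{C,k}}{\gamma_{H,k}+\gamma_{C,k}}\big(e^{-x_He_k}-e^{-x_Ce_k}\big). \tag{E1}$$

All terms are nonnegative, and we keep only $k=k_0+1$. We also use $e^{-x_H}-e^{-x_C}\ge e^{-\beta_C\omega_H}(x_C-x_H)$. For sufficiently small $\tau$, this gives

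$$P\ge c\,w_{k_0+1}\,\eta(\eta_{\rm Car}-\eta),\qquad c=\frac18\gamma_{\min}\,\beta_C\,\omega_H^2\,e^{-\beta_C\omega_H}\,(1-e^{-x_H}),$$

where $\gamma_{\min}$ is a lower bound on $\gamma_H(\omega_H)$ and $\gamma_C(\omega_C)$. It can be chosen independently of $\eta$, because $\omega_C$ stays in the interval $[(1-\eta_{\rm Car})\omega_H,\omega_H]$. This proves Eqs. (19) and (21).

Finally, we show that the prefactor of Eq. (14) is optimal. We set $q=1$ in Example 1 and take, in order, $\tau\to0$, $\gamma_C/\gamma_H\to\infty$ and $N\to\infty$. Then $p_k\propto e^{-kx_C}$ and $\sum_kw_kp_{k-1}/N\to(1-e^{-x_C})^{-1}$. Because $[L,L^\dagger]=N-2\sum_in_i$, we also have $\bar K_H/N\to\gamma_H(\omega_H)(1-e^{-x_H})/2$. Equation (E1) gives

$$\frac P{\bar K_H}\to\eta\,\omega_H\Big(\frac1{e^{x_H}-1}-\frac1{e^{x_C}-1}\Big).$$

As $\omega_H\to0$ at fixed $\eta$, the right-hand side tends to $\eta(\eta_{\rm Car}-\eta)/[\beta_H(1-\eta)]$, which saturates Eq. (14).
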